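# A short proof of the invariance of white noise and Gibbs measures for the continuous resonant equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Germain, Hani and Thomann constructed global solutions of the continuous resonant equation that preserve white noise and Gibbs measures. We give short proofs of both theorems. For white noise, a pointwise inequality and an integrating factor show that the Galerkin approximations form a Cauchy sequence. No compactness argument is needed, and we also obtain uniqueness and a measure-preserving flow. For the Gibbs measures, the equation is a globally well-posed ODE on its energy space, and the theorem follows from one fourth-moment estimate.

## 1. Introduction

### Setting

Identify $x\in\mathbb R^2$ with $z=x_1+ix_2$, and put $\langle z\rangle=(1+|z|^2)^{1/2}$. Let $H=-\Delta+|x|^2$, and let $\mathcal H^s$ be the Sobolev space with norm $\|u\|_s=\|H^{s/2}u\|_{L^2}$. The continuous resonant equation [4, 6] is
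$$i\partial_tu=\mathcal T(u):=\mathcal T(u,u,u),\qquad u(0)=f,\tag{CR}$$
where, with $I=[-\pi/4,\pi/4]$,
$$\mathcal T(u_1,u_2,u_3)=2\pi\int_I e^{i\tau H}\Big[(e^{-i\tau H}u_1)(e^{-i\tau H}u_2)\overline{(e^{-i\tau H}u_3)}\Big]d\tau .$$
Its energy is
$$\mathcal E(u)=2\pi\int_I\int_{\mathbb R^2}|e^{-i\tau H}u|^4\,dx\,d\tau .$$

We use two orthonormal families $(\varphi_n)_{n\ge0}$ with $H\varphi_n=\lambda_n\varphi_n$, labelled by $\star\in\{\mathrm{hol},\mathrm{rad}\}$:
$$\begin{aligned}
\mathrm{hol}:&\quad \varphi_n=(\pi n!)^{-1/2}z^ne^{-|z|^2/2}, &\lambda_n&=2n+2,\\
\mathrm{rad}:&\quad \varphi_n=\pi^{-1/2}L_n(|x|^2)e^{-|x|^2/2}, &\lambda_n&=4n+2.
\end{aligned}$$
Here $L_n$ is the Laguerre polynomial. Let $\mathcal H^s_\star$ be the closed span of the family in $\mathcal H^s$, and let $X^a_\star=\bigcap_{s<a}\mathcal H^s_\star$. Let $P_N$ be the orthogonal projection onto $V_N=\operatorname{span}\{\varphi_n:n<N\}$. The Galerkin approximation of (CR) is
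$$i\partial_tu_N=P_N\mathcal T(u_N),\qquad u_N(0)=P_Nf.\tag{1}$$

Let $g_n$ be independent standard complex Gaussians. The *white noise* $\mu$ is the law of $\sum g_n\varphi_n$ for the holomorphic family. For either family, $\mu_\star$ is the law of $\sum\lambda_n^{-1/2}g_n\varphi_n$, and the *Gibbs measures* are $d\rho_{\star,\beta}=C_\beta e^{-\beta\mathcal E}d\mu_\star$ for $\beta\ge0$. Second moments show that $\mu(X^{-1}_{\mathrm{hol}})=\mu_\star(X^0_\star)=1$. All measures are completed, and $\mathbb E$ denotes expectation over the datum $f$.

The expansion of any $u\in\mathcal H^s_{\mathrm{hol}}$, $s\in\mathbb R$, converges locally uniformly. Thus $u$ is an entire function times $e^{-|z|^2/2}$, and $(u,z)\mapsto u(z)$ is continuous. On finite holomorphic sums one has the well-known lowest Landau level formula, rederived in Section 2:
$$\mathcal T(u)=\pi^2\,\Pi(|u|^2u),\qquad \Pi F:=\sum_n\langle F,\varphi_n\rangle\varphi_n .\tag{2}$$
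In the white noise problem we use (2) to define $\mathcal T(u)$ whenever, for some $\sigma>1$,
$$M_\sigma(u):=\big\|\langle z\rangle^{-\sigma}e^{|u|^2}\big\|_{L^2}<\infty .$$
We check in Section 3 that this agrees $\mu$-almost everywhere with the definition in [7].

Call $u$ an *admissible solution* if, for every $\sigma>1$,
$$u\in C(\mathbb R;\mathcal H^{-\sigma}_{\mathrm{hol}}),\qquad M_\sigma(u(\cdot))\in L^1_{\mathrm{loc}}(\mathbb R),\qquad u(t)=u(0)-i\int_0^t\mathcal T(u(t'))\,dt'\ \text{ in }\mathcal H^{-\sigma}.$$

### Results

**Theorem A (white noise).** *There is a set $\Sigma\subset X^{-1}_{\mathrm{hol}}$ of full $\mu$-measure with the following properties.*

1. *Every $f\in\Sigma$ is the initial value of an admissible solution $u\in\bigcap_{\sigma>1}C(\mathbb R;\mathcal H^{-\sigma})$. For every $t$, the law of $u(t)$ is $\mu$.*
2. *Admissible solutions are unique. The maps $\Phi(t):f\mapsto u(t)$ form a group of $\mu$-preserving bijections of $\Sigma$.*
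3. *For $\sigma>1$ and $T>0$ there are $C,\delta>0$ such that $\mathbb E\sup_{|t|\le T}\|u_N(t)-u(t)\|_{-\sigma}\le CN^{-\delta}$.*

**Theorem B (Gibbs measures).** *Put $s_{\mathrm{rad}}=1/2$ and $s_{\mathrm{hol}}=2$. The energy is finite $\mu_\star$-almost surely. There is a set $\Sigma_\star\subset X^0_\star$, of full measure for $\mu_\star$ and every $\rho_{\star,\beta}$, with the following properties.*

1. *For $f\in\Sigma_\star$, (CR) has a unique solution $u(t)=\Phi(t)f$ in $f+C(\mathbb R;L^2(\mathbb R^2))$. It satisfies $u-f\in C(\mathbb R;\mathcal H^s)$ for all $s<s_\star$.*
2. *For $f\in\Sigma_\star$, $\sigma>0$ and $t\in\mathbb R$,*
$$\|u(t)\|_{-\sigma}\le3\big(\Lambda(f,\sigma)+\log^{1/2}(1+|t|)\big),$$
*where $\Lambda(f,\sigma)<\infty$ and $\mu_\star(\Lambda(\cdot,\sigma)>\lambda)\le C_\sigma e^{-\lambda^2}$ for $\lambda>0$.*
3. *The maps $\Phi(t)$ form a group of bijections of $\Sigma_\star$, and $\rho_{\star,\beta}(\Phi(t)A)=\rho_{\star,\beta}(A)$ for all measurable $A\subset\Sigma_\star$ and all $\beta\ge0$.*

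### Earlier work and what is new

Theorem A(1), without admissibility, and Theorem B, with $s<1/2$ in both cases, are the main results of Germain, Hani and Thomann [7, Theorems 2.6 and 2.5]. I know of no other proof of the full statements.

Their white noise proof estimates the nonlinearity through Gaussian pairings, binomial sums and Wiener chaos bounds. It then uses tightness and the theorems of Prokhorov and Skorokhod. It gives no uniqueness, and the authors state that they cannot define a flow. Their Gibbs proof uses $L^p$ bounds for Hermite functions and smooth spectral multipliers, fractional product rules, a separate local theory for each family, and Bourgain's globalization argument [2].

Two later works bear on these theorems.

* Ammari, Farhat and Sohinger [1] prove a general existence theorem that could replace the compactness step. It rests on an infinite-dimensional superposition principle, still requires an integrability estimate for the nonlinearity, and does not give uniqueness.
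* Gérard, Germain and Thomann [5, Section 3] solve the holomorphic equation locally in $L^p$ for $1\le p\le\infty$, and globally for $2\le p\le4$. This covers the existence part of Theorem B in the holomorphic case. It does not cover white noise, whose samples are unbounded functions.

Our proof of Theorem A occupies Sections 2 and 3. Its only probabilistic estimate on the nonlinearity is the exponential moment of a single complex Gaussian. Our proof of Theorem B, in Section 4, treats both families together and uses none of the tools from [7] listed above. It quotes only the $L^4$ Strichartz inequality and the classical bound $|L_n(r)|\le e^{r/2}$. No result of [7] is used. To my knowledge, Theorem A(2), Theorem A(3) and the range $1/2\le s<2$ in the holomorphic case of Theorem B are new.

Several ideas are borrowed. Lemma 4 is a form of the Osgood–Yudovich argument [13]. The use of invariant measures to control infinite-volume dynamics appears in Lanford, Lebowitz and Lieb [8] and in Bourgain [3]. Lemma 2 is a variant of the weighted estimates in [5], and Lemma 5 extends the $L^4$ argument of [5] to the full equation (CR).

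## 2. The Galerkin system

Put $m=j+k-l$ and $\nu=\lambda_j+\lambda_k-\lambda_l$. The function $\varphi_j\varphi_k\overline{\varphi_l}$ has angular dependence $e^{iq\theta}$, with $q=0$ in the radial case and $q=m$ in the holomorphic case. On such functions $H$ has the simple eigenvalues $2|q|+2+4p$, $p=0,1,\dots$, all of which lie in $\nu+4\mathbb Z$. Hence $2\pi\int_Ie^{i\tau(H-\nu)}d\tau$ acts on them as $\pi^2$ times the projection onto $\ker(H-\nu)$. This gives
$$\mathcal T(\varphi_j,\varphi_k,\varphi_l)=\pi^2\langle\varphi_j\varphi_k\overline{\varphi_l},\varphi_m\rangle\,\varphi_m,\qquad m=j+k-l,\tag{3}$$
where the right side is zero if $m<0$. In the holomorphic case $\varphi_j\varphi_k\overline{\varphi_l}$ is orthogonal to every other $\varphi_n$, which proves (2).

**Lemma 1.** *The solution of (1) is global and conserves $\mathcal E$. If $f$ has law $\mu$ or $\mu_\star$, then $u_N(t)$ has the law of $P_Nf$. If a subsequence of $u_N(t)$ converges almost surely, coefficient by coefficient, then the limit has the law of $f$.*

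*Proof.* In the coordinates $u_N=\sum_{n<N}c_n\varphi_n$, equation (1) is the Hamiltonian system $i\dot c_n=\frac12\partial\mathcal E/\partial\bar c_n$. It preserves $\mathcal E$ and, by Liouville's theorem, Lebesgue measure.

By (3), $\mathcal E=\langle\mathcal T(u_N),u_N\rangle$ contains only monomials $c_jc_k\bar c_l\bar c_m$ with $j+k=l+m$. It is therefore invariant under $c_n\mapsto e^{i\theta}c_n$ and $c_n\mapsto e^{i\theta\lambda_n}c_n$. Hence $\sum|c_n|^2$ and $\sum\lambda_n|c_n|^2$ are conserved. This gives global existence and the invariance of both Gaussian densities.

For the last claim, the first $n$ coefficients of $u_N(t)$ have the required joint law as soon as $N\ge n$. ∎

## 3. White noise: proof of Theorem A

In this section $(\varphi_n)$ is the holomorphic family.

**Lemma 2.** *For every $s\in\mathbb R$,*
$$\|\langle z\rangle^su\|_{L^2}\le C_s\|u\|_s\quad(u\in\mathcal H^s_{\mathrm{hol}}),\qquad\|\Pi F\|_s\le C_s\|\langle z\rangle^sF\|_{L^2}.$$

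*Proof.* The $\varphi_n$ are orthogonal for every radial weight. Since $\Gamma(n+s+1)/n!\sim n^s$,
$$\int\langle z\rangle^{2s}|\varphi_n|^2=\frac1{n!}\int_0^\infty(1+r)^sr^ne^{-r}dr\le C_s\lambda_n^s .$$
This proves the first inequality. The second follows by duality: for finite sums $\psi$, the first inequality with exponent $-s$ gives $|\langle F,\psi\rangle|\le C\|\langle z\rangle^sF\|_{L^2}\|\psi\|_{-s}$. ∎

**Lemma 3.** *For $\sigma>1$ there is $K=K(\sigma)$ such that, for all $u,v\in\mathcal H^{-\sigma}_{\mathrm{hol}}$ with $M_\sigma(u),M_\sigma(v)<\infty$ and all $L\ge0$,*
$$\|\mathcal T(u)\|_{-\sigma}\le KM_\sigma(u),\tag{4}$$
$$\|\mathcal T(u)-\mathcal T(v)\|_{-\sigma}\le KL\|u-v\|_{-\sigma}+Ke^{-L}\big(M_\sigma(u)+M_\sigma(v)\big).\tag{5}$$

*Proof.* Let $a,b\in\mathbb C$ and $r=\max(|a|,|b|)$. The quantity $\big||a|^2a-|b|^2b\big|$ is at most $3r^2|a-b|$. It is also at most $2r^3\le3e^{r^2/2}$. Using the first bound if $r^2\le2L$ and the second otherwise, we get
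$$\big||a|^2a-|b|^2b\big|\le6L|a-b|+3e^{-L}\big(e^{|a|^2}+e^{|b|^2}\big).$$
Set $a=u(z)$ and $b=v(z)$, multiply by $\langle z\rangle^{-\sigma}$, and take $L^2$ norms. Lemma 2 gives (5). In the same way, $|a|^3\le e^{|a|^2}$ gives (4). ∎

**Lemma 4 (stability).** *Let $u,v\in C([-T,T];\mathcal H^{-\sigma}_{\mathrm{hol}})$, $0<\varepsilon\le1$ and $A<\infty$. Suppose that*
$$\int_{-T}^T\big(M_\sigma(u)+M_\sigma(v)\big)dt\le A,\qquad\sup_{|t|\le T}\Big\|u(t)-v(t)+i\int_0^t\big(\mathcal T(u)-\mathcal T(v)\big)dt'\Big\|_{-\sigma}\le\varepsilon A .$$
*Then*
$$\sup_{|t|\le T}\|u(t)-v(t)\|_{-\sigma}\le(1+K)A\,\varepsilon^{\exp(-KT)}.$$

*Proof.* We treat $t\ge0$; negative times are symmetric. Put
$$y(t)=\varepsilon A+\int_0^t\|\mathcal T(u)-\mathcal T(v)\|_{-\sigma}\,dt',\qquad L(t)=e^{-Kt}\log(1/\varepsilon).$$
Then $\|u-v\|_{-\sigma}\le y$ and $L'=-KL$. Applying (5) with $L=L(t)$ gives, almost everywhere,
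$$(e^Ly)'=e^L(y'-KLy)\le K\big(M_\sigma(u)+M_\sigma(v)\big).$$
Since $e^{L(0)}y(0)=A$, we obtain $y(t)\le(1+K)Ae^{-L(t)}$. ∎

**Proof of Theorem A.** Let $f$ have law $\mu$. For each $z$, both $f(z)$ and $P_Nf(z)$ are complex Gaussians of variance at most $\sum|\varphi_n(z)|^2=1/\pi$. A complex Gaussian $g$ of variance $\kappa<1/2$ satisfies $\mathbb Ee^{2|g|^2}=(1-2\kappa)^{-1}$. Therefore, for every $\sigma>1$,
$$\mathbb EM_\sigma(f)^2,\ \ \mathbb EM_\sigma(P_Nf)^2\ \le\ \frac{\pi}{\pi-2}\int_{\mathbb R^2}\langle x\rangle^{-2\sigma}dx<\infty .\tag{6}$$

*Step 1: the approximations converge.* Fix $T>0$ and $1<\sigma'<\sigma$, and put $\eta=(\sigma-\sigma')/2$. Define
$$w_N(t)=f-i\int_0^t\mathcal T(u_N)\,dt',\qquad A_N=\|f\|_{-\sigma'}+\int_{-T}^T\big(\|\mathcal T(u_N)\|_{-\sigma'}+M_\sigma(u_N)\big)dt .$$
By Lemma 1, (4) and (6), $\sup_N\mathbb EA_N<\infty$. Equation (1) says that $u_N=P_Nw_N$. Hence, for $|t|\le T$,
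$$\|u_N(t)-w_N(t)\|_{-\sigma}\le\lambda_N^{-\eta}\|w_N(t)\|_{-\sigma'}\le N^{-\eta}A_N.\tag{7}$$
For $N'\ge N$, Lemma 4 therefore applies to $u_N$ and $u_{N'}$, with $\varepsilon=N^{-\eta}$ and $A=A_N+A_{N'}$. Taking expectations gives
$$\mathbb E\sup_{|t|\le T}\|u_N(t)-u_{N'}(t)\|_{-\sigma}\le CN^{-\delta},\qquad\delta=\eta e^{-KT}.\tag{8}$$

The right side is summable over $N=2^k$. Letting $T\to\infty$ and $\sigma\downarrow1$ along sequences, we see that almost surely $u_{2^k}$ converges, locally uniformly in time, in every $\mathcal H^{-\sigma}$ with $\sigma>1$. Call the limit $u$. By Lemma 1, $u(t)$ has law $\mu$ for every $t$. Fatou's lemma in (8) gives part 3.

*Step 2: the limit is a solution.* Since $u(t)$ has law $\mu$, (6) and Fubini's theorem give $\mathbb E\int_{-T}^TM_\sigma(u)\,dt<\infty$. By (5), (6) and part 3,
$$\mathbb E\int_{-T}^T\|\mathcal T(u_N)-\mathcal T(u)\|_{-\sigma}\,dt\le C\big(LN^{-\delta}+e^{-L}\big).$$
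Taking $L=\log N$ shows that $w_N\to f-i\int_0^t\mathcal T(u)\,dt'$ in $L^1(\mu;C([-T,T];\mathcal H^{-\sigma}))$. By (7) and part 3, also $w_N\to u$ in this space. So $u$ is almost surely an admissible solution with datum $f$. This proves part 1.

*Step 3: the flow.* Two admissible solutions with the same datum satisfy the hypotheses of Lemma 4 with a fixed $A$ and every $\varepsilon\in(0,1]$. Hence they coincide.

Let $\Sigma$ be the set of all initial values of admissible solutions. It has full measure by Step 2. Time translates of admissible solutions are admissible, so uniqueness makes $\Phi(t)$ a group of bijections of $\Sigma$. Since $\Phi(-t)f$ has law $\mu$, every measurable $B\subset\Sigma$ satisfies
$$\mu(\Phi(t)B)=\mu\{f:\Phi(-t)f\in B\}=\mu(B).$$
This proves part 2. ∎

**Comparison with the solutions of [7].** There, $\mathcal T(f)$ is defined as the limit of $P_N\mathcal T(P_Nf)$ in $L^p(\mu;\mathcal H^{-\sigma})$. With our definition, (5) and (6) give
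$$\mathbb E\|P_N\mathcal T(P_Nf)-\mathcal T(f)\|_{-\sigma}\le KL\,\mathbb E\|(1-P_N)f\|_{-\sigma}+Ce^{-L}+\mathbb E\|(1-P_N)\mathcal T(f)\|_{-\sigma}.$$
Letting $N\to\infty$ and then $L\to\infty$ shows that the two definitions agree $\mu$-almost everywhere.

By Fubini's theorem, they therefore give the same integral equation for any continuous process with law $\mu$ at each time. By (6), every such process that solves the equation is almost surely admissible. In particular, the weak solutions of [7] satisfy $u(t)=\Phi(t)u(0)$ almost surely.

## 4. Gibbs measures: proof of Theorem B

In this section $N$ ranges over powers of $2$, and $\mathbb E$ refers to $\mu_\star$.

### The flow on the energy space

Put $Su(\tau,x)=e^{-i\tau H}u(x)$, and give $I\times\mathbb R^2$ the measure $2\pi\,d\tau\,dx$. Define
$$Y=\{u\in\mathcal H^{-1}:Su\in L^4(I\times\mathbb R^2)\},\qquad\|u\|_Y=\|Su\|_{L^4}=\mathcal E(u)^{1/4}.$$
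Hölder's inequality gives $\|\psi\|_{L^{4/3}}\le C\|\langle x\rangle\psi\|_{L^2}\le C\|\psi\|_1$, so $L^4(\mathbb R^2)$ embeds in $\mathcal H^{-1}$. Since $e^{-i\tau H}$ is an isometry of $\mathcal H^{-1}$, we get $\|u\|_{-1}\le C\|u\|_Y$. It follows that $Y$ is a Banach space.

We use the Strichartz inequality
$$\|u\|_Y\le C\|u\|_{L^2}.\tag{9}$$
This is the estimate $\|e^{it\Delta}u\|_{L^4(\mathbb R\times\mathbb R^2)}\le C\|u\|_{L^2}$ of [10], rewritten by the lens transform [12].

By duality, $S^*$ maps $L^{4/3}$ to $L^2$. The definition of $\mathcal T$ reads $\mathcal T(u)=S^*(|Su|^2Su)$, so Hölder's inequality gives
$$\|\mathcal T(u)-\mathcal T(v)\|_{L^2}\le C(\|u\|_Y+\|v\|_Y)^2\|u-v\|_Y.\tag{10}$$
Let $Y_\star$ be the closure of $\bigcup V_N$ in $Y$. By (3), (9) and (10),
$$\mathcal T(V_N)\subset V_{2N},\qquad\mathcal T(Y_\star)\subset\mathcal H^0_\star\subset Y_\star.\tag{11}$$

**Lemma 5.** *For every $f\in Y$, (CR) has a unique solution $u(t)=\Phi(t)f$ in $C(\mathbb R;Y)$. It conserves $\mathcal E$, and $u-f\in C^1(\mathbb R;L^2)$. The flow preserves $Y_\star$. If $P_Nf\to f$ in $Y$, then $u_N(t)\to u(t)$ in $Y$ for every $t$.*

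*Proof.* By (9) and (10), $\mathcal T$ is Lipschitz on bounded subsets of $Y$. Picard's theorem gives a unique local solution, with $\dot u$ continuous in $L^2$. Since
$$\frac d{dt}\mathcal E(u)=4\operatorname{Re}\langle\mathcal T(u),\dot u\rangle=4\operatorname{Re}\langle\mathcal T(u),-i\mathcal T(u)\rangle=0,$$
the norm $\|u\|_Y$ is constant and the solution is global. By (11), the same argument applies within $Y_\star$.

Suppose that $P_Nf\to f$ in $Y$, so that $f\in Y_\star$. By conservation of energy, $u$ and $u_N$ are bounded in $Y$ by $R=\sup_N\|P_Nf\|_Y$. For $|t|\le T$, (9) and (10) give
$$\|u(t)-u_N(t)\|_Y\le\|f-P_Nf\|_Y+C\int_{-T}^T\|(1-P_N)\mathcal T(u)\|_{L^2}\,dt'+CR^2\Big|\int_0^t\|u-u_N\|_Y\,dt'\Big| .$$
The second term on the right tends to zero by (11) and dominated convergence. Gronwall's lemma concludes the proof. ∎

### The fourth-moment estimate

**Lemma 6.** *Almost surely $f\in Y_\star$ and $P_Nf\to f$ in $Y$. Moreover,*
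$$\mathbb E\|f\|_Y^4<\infty,\qquad\mathbb E\|f-P_Nf\|_Y^4\le CN^{-1}\log(2N).$$

*Proof.* Let $D_N=\sum_{n<N}|\varphi_n|^2$, so that $\int D_N=N$. We claim that
$$\int D_N^2\le CN\log(2N).\tag{12}$$
In the holomorphic case this follows from $D_N\le1/\pi$.

In the radial case $D_N\le N$, because $|L_n(r)|\le e^{r/2}$ for $r\ge0$ [11, (7.21.3)]. Also, for $v\in V_N$, Strauss's argument [9] gives
$$|v(x)|^2\le2\int_{|x|}^\infty|v||\partial_rv|\,dr\le\frac{\|v\|_{L^2}\|\nabla v\|_{L^2}}{\pi|x|}\le\frac{\sqrt N}{|x|}\|v\|_{L^2}^2 .$$
Choosing $v=\sum_{n<N}\varphi_n(x)\varphi_n$ yields $D_N(x)\le\sqrt N/|x|$. We can thus bound $D_N^2$ by $N^2$ for $|x|\le N^{-1/2}$, by $N/|x|^2$ for $N^{-1/2}<|x|<N^{1/2}$, and by $D_N$ for $|x|\ge N^{1/2}$. Integrating proves (12).

At each point $(\tau,x)$, the variable $S(P_{2N}-P_N)f$ is a complex Gaussian of variance at most $D_{2N}(x)/N$. Therefore
$$\mathbb E\|(P_{2N}-P_N)f\|_Y^4\le CN^{-2}\int D_{2N}^2\le CN^{-1}\log(2N).$$
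Summing fourth roots over dyadic $N$ shows that $P_Nf$ converges in $Y$ almost surely, and in $L^4(\mu_\star;Y)$ at the stated rate. The limit is $f$, because $Y$ embeds in $\mathcal H^{-1}$. ∎

### Proof of Theorem B

By Lemma 6, $\mathcal E(f)<\infty$ almost surely, so $\rho_{\star,\beta}$ is well defined and equivalent to $\mu_\star$. Lemma 5 gives existence. It also gives uniqueness, since $f+C(\mathbb R;L^2)\subset C(\mathbb R;Y)$.

*Invariance.* By Lemmas 1, 5 and 6, $u(t)=\Phi(t)f$ has law $\mu_\star$. Since $\mathcal E$ is conserved, $\Phi(t)$ also preserves each $\rho_{\star,\beta}$.

*Smoothing.* By (11),
$$(1-P_{2N})\mathcal T(f)=(1-P_{2N})\big(\mathcal T(f)-\mathcal T(P_Nf)\big).$$
Hence (10), Hölder's inequality and Lemma 6 give
$$\mathbb E\|\mathcal T(f)\|_{L^2}^{4/3}<\infty,\qquad\mathbb E\|(1-P_{2N})\mathcal T(f)\|_{L^2}\le CN^{-1/4}\log^{1/4}(2N).\tag{13}$$
Summing over dyadic blocks, we get for $0\le s<1/2$
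$$\mathbb E\|\mathcal T(f)\|_s\le C+C\sum_NN^{s/2-1/4}\log^{1/4}(2N)<\infty .$$

In the holomorphic case the range is larger. Indeed,
$$\mathbb E|P_Nf(z)|^2\le\sum_n\frac{|\varphi_n(z)|^2}{\lambda_n}=\frac{1-e^{-|z|^2}}{2\pi|z|^2}\le C\langle z\rangle^{-2}.$$
By (2) and Lemma 2, $\mathbb E\|\mathcal T(P_Nf)\|_s^2\le C\int\langle x\rangle^{2s-6}dx$, which is finite for $s<2$. Since $\mathcal T(P_Nf)\to\mathcal T(f)$ in $L^2$ almost surely, Fatou's lemma gives the same bound for $\mathcal T(f)$.

In both cases, invariance now gives
$$\mathbb E\int_{-T}^T\|\dot u(t)\|_s\,dt=2T\,\mathbb E\|\mathcal T(f)\|_s<\infty\qquad(s<s_\star).$$
Thus $u-f\in C(\mathbb R;\mathcal H^s)$ almost surely.

*Growth.* Fix $\sigma>0$ and define
$$G(v)=e^{\|v\|_{-\sigma}^2/4},\qquad h(t)=\frac{G(u(t))}{1+t^2},\qquad\Lambda(f,\sigma)=\Big(\log\sup_{t\in\mathbb R}h(t)\Big)^{1/2}.$$
Because $\lambda_n\ge2$,
$$\mathbb EG(f)^8=\prod_n\big(1-2\lambda_n^{-1-\sigma}\big)^{-1}<\infty .$$
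Using $G(v)\ge\max(1,\|v\|_{-\sigma}/2)$ and $2|t|\le1+t^2$, we find
$$|h'(t)|\le\frac{G(u(t))^2\big(1+\|\mathcal T(u(t))\|_{L^2}\big)}{1+t^2}.$$
Since $\sup h\le h(0)+\int_{\mathbb R}|h'|$, invariance gives
$$\mathbb Ee^{\Lambda^2}\le\mathbb EG(f)+\pi\,\mathbb E\big[G(f)^2\big(1+\|\mathcal T(f)\|_{L^2}\big)\big].$$
The right side is finite by (13) and Hölder's inequality with exponents $4$ and $4/3$. Markov's inequality gives the tail bound for $\Lambda$. By the definition of $\Lambda$,
$$\|u(t)\|_{-\sigma}^2\le4\Lambda^2+4\log(1+t^2)\le4\Lambda^2+8\log(1+|t|),$$
which implies the stated growth bound.

*The invariant set.* Let $\Sigma_\star$ consist of all $f\in Y_\star\cap X_\star^0$ such that $\Phi(\cdot)f-f\in C(\mathbb R;\mathcal H^s)$ for every $s<s_\star$ and $\Lambda(f,\sigma)<\infty$ for every $\sigma>0$. By monotonicity it suffices to check countably many $s$ and $\sigma$, so $\Sigma_\star$ has full measure.

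These conditions are preserved when the solution is translated in time. For $\Lambda$, this holds because $(1+(t+t_0)^2)/(1+t^2)$ is bounded in $t$. Hence $\Phi(t)$ is a group of bijections of $\Sigma_\star$. Finally, for measurable $A\subset\Sigma_\star$,
$$\rho_{\star,\beta}(\Phi(t)A)=\rho_{\star,\beta}\{f:\Phi(-t)f\in A\}=\rho_{\star,\beta}(A).\qquad∎$$

## References

1. Z. Ammari, S. Farhat, V. Sohinger, *Almost sure existence of global solutions for general initial value problems*, arXiv:2305.17789.
2. J. Bourgain, *Periodic nonlinear Schrödinger equation and invariant measures*, Comm. Math. Phys. 166 (1994), 1–26.
3. J. Bourgain, *Invariant measures for NLS in infinite volume*, Comm. Math. Phys. 210 (2000), 605–620.
4. E. Faou, P. Germain, Z. Hani, *The weakly nonlinear large-box limit of the 2D cubic nonlinear Schrödinger equation*, J. Amer. Math. Soc. 29 (2016), 915–982.
5. P. Gérard, P. Germain, L. Thomann, *On the cubic lowest Landau level equation*, Arch. Ration. Mech. Anal. 231 (2019), 1073–1128; arXiv:1709.04276.
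6. P. Germain, Z. Hani, L. Thomann, *On the continuous resonant equation for NLS. I. Deterministic analysis*, J. Math. Pures Appl. 105 (2016), 131–163; arXiv:1501.03760.
7. P. Germain, Z. Hani, L. Thomann, *On the continuous resonant equation for NLS. II. Statistical study*, Anal. PDE 8 (2015), 1733–1756; arXiv:1502.05643.
8. O. E. Lanford III, J. L. Lebowitz, E. H. Lieb, *Time evolution of infinite anharmonic systems*, J. Stat. Phys. 16 (1977), 453–461.
9. W. A. Strauss, *Existence of solitary waves in higher dimensions*, Comm. Math. Phys. 55 (1977), 149–162.
10. R. S. Strichartz, *Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations*, Duke Math. J. 44 (1977), 705–714.
11. G. Szegő, *Orthogonal Polynomials*, 4th ed., Amer. Math. Soc., 1975.
12. T. Tao, *A pseudoconformal compactification of the nonlinear Schrödinger equation and applications*, New York J. Math. 15 (2009), 265–282.
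13. V. I. Yudovich, *Non-stationary flow of an ideal incompressible liquid*, USSR Comput. Math. Math. Phys. 3 (1963), 1407–1456.
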